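\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[A capacity criterion for spreading]{A capacity criterion for spreading in a free boundary problem under shifting climate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a sufficiently large initial population can force an invasion in the diffusive logistic model with a free boundary and a shifting climate. In one space dimension we show that the spreading threshold is infinite exactly when the competition coefficient is at least a finite critical value. This answers an open question of Hu, Hao, Song and Du. In every dimension, and for initial data of arbitrary size and shape in a subcritical region, we show that the outcome is decided, up to multiplicative constants, by the scattering length of the initial density. For very large populations this quantity becomes the capacity of the initial range. For small ranges we find the exact constant in the criterion. For general growth laws, an infinite threshold is possible if and only if the Keller--Osserman condition holds.
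\end{abstract}
\keywords{Diffusive logistic equation, free boundary problem, spreading and vanishing, shifting climate, capacity.}
\maketitle

\section{Introduction}

The fate of an introduced species depends on how many individuals arrive, on where they are placed, and on an environment which may be changing with the climate. The free boundary model of Du and Lin \cite{DLin} is well suited to these questions, since both success (spreading) and failure (vanishing) occur in it. It has been extended to general growth laws \cite{DLou}, to higher dimensions \cite{DG,DMW} and to shifting climates \cite{DWZ,HHSD}. In these works the two outcomes are separated by a threshold, which is obtained from a monotonicity argument. Such an argument does not show which feature of the initial population matters. It does not even show whether a large enough population always succeeds.

For a species which benefits from the change of climate, Hu, Hao, Song and Du \cite{HHSD} studied the problem
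\begin{equation}\label{one}
\left\{\begin{aligned}
&u_t=du_{xx}+A(x-ct)u-bu^2,&&t>0,\ 0<x<h(t),\\
&u_x(0,t)=u(h(t),t)=0,&&t>0,\\
&h'(t)=-\mu(A(h(t)-ct))\,u_x(h(t),t),&&t>0,\\
&h(0)=h_0,\ u(x,0)=\sigma\phi(x),&&0\le x\le h_0.
\end{aligned}\right.
\end{equation}
Here $b,c,d,h_0,\sigma>0$. The function $A$ is Lipschitz and decreases from $a>0$ on $(-\infty,0]$ to $a_0<0$ on $[l_0,\infty)$. The function $\mu(\cdot)$ is positive, continuous and nondecreasing, and
\begin{equation}\label{phi}
\phi\in C^2([0,h_0]),\quad \phi'(0)=\phi(h_0)=0,\quad \phi'(h_0)<0,\quad \phi>0\text{ in }[0,h_0).
\end{equation}
Put $h^*=\frac\pi2\sqrt{d/a}$. By \cite[Theorem 1.5]{HHSD}, spreading always occurs if $h_0\ge h^*$. If $h_0<h^*$, there is $\sigma_0\in(0,+\infty]$ such that vanishing occurs exactly for $\sigma\le\sigma_0$. Whether $\sigma_0=+\infty$ is possible is posed as an open problem in \cite[Remark 1.6]{HHSD}, where some sufficient conditions for $\sigma_0<+\infty$ are also mentioned. The question goes back to Du and Lou \cite{DLou}, who considered $u_t=u_{xx}+f(u)$. They proved that the threshold is finite if $f$ is globally Lipschitz, and that it is infinite for small $h_0$ if $f(u)\to-\infty$ fast enough. Neither result covers the logistic law.

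We solve this problem, and we identify the quantity which governs the threshold in every dimension $N\ge1$. For the latter purpose we scale $d$ to $1$ and consider
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t=\Delta u+A(x_1-ct)u-\gamma(u)u,&&t>0,\ x\in\Omega(t)\subset\R^N,\\
&u=0,\quad u_t=\mu|\nabla u|^2,&&t>0,\ x\in\partial\Omega(t),\\
&\Omega(0)=\Omega_0,\quad u(\cdot,0)=u_0,
\end{aligned}\right.
\end{equation}
where $\mu>0$ is now a constant. We assume that $A$ is bounded, Lipschitz and nonincreasing, with $A=a>0$ on $(-\infty,0]$. This includes the homogeneous case $A\equiv a$. We put $\alpha=\max\{0,-\inf A\}$. The function $\gamma$ is continuous, strictly increasing and unbounded on $[0,\infty)$, with $\gamma(0)=0$, and $g(u):=u\gamma(u)$ is locally Lipschitz. The logistic law is $\gamma(u)=bu$.

The initial range $\Omega_0$ is any nonempty bounded open set. We call $u_0$ \emph{admissible} if it is bounded, continuous and positive in $\Omega_0$, and zero elsewhere. Solutions are understood in the usual weak sense, recalled in section 2. We write $\lambda_1(G)$ for the first Dirichlet eigenvalue of $-\Delta$ in an open set $G$, and define $R^*$ by $\lambda_1(B_{R^*})=a$. A compact set $K$ is called \emph{subcritical} if $\lambda_1(G)>a$ for some bounded open set $G\supset K$.

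The following result introduces the two thresholds that we study. For $A\equiv a$ and regular $\Omega_0$, parts (i) and (ii) are essentially known \cite{DG,DMW}.

\begin{Proposition}\label{prop}
Let $u_0$ be admissible, and let $\Omega_\infty=\bigcup_{t>0}\Omega(t)$.

{\rm(i)} Exactly one of the following holds for \eqref{P}.

\underline{Vanishing:} $\Omega_\infty$ is bounded and $\|u(\cdot,t)\|_\infty\to0$.

\underline{Spreading:} $\Omega_\infty=\R^N$ and $u(\cdot,t)\to\gamma^{-1}(a)$ locally uniformly.

\noindent Spreading occurs if and only if $\lambda_1(\Omega(t))<a$ for some $t>0$.

{\rm(ii)} There is $\mu^*(u_0)\in[0,\infty)$ such that spreading occurs if and only if $\mu>\mu^*(u_0)$.

{\rm(iii)} Let $\mu_*(\Omega_0)$ be the infimum of $\mu^*(u_0)$ over all admissible $u_0$. If $\mu\le\mu_*(\Omega_0)$, every solution with initial range $\Omega_0$ vanishes. If $\mu>\mu_*(\Omega_0)$ and $\phi$ is admissible, the solution with $u_0=\sigma\phi$ spreads for all large $\sigma$.
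\end{Proposition}

So the threshold in $\sigma$ is infinite exactly when $\mu\le\mu_*(\Omega_0)$, and the issue is whether $\mu_*(\Omega_0)$ is positive and how large it is. Our first theorem answers the question in \cite{HHSD}.

\begin{Theorem}\label{T1}
Consider \eqref{one} with $0<h_0<h^*$. There is $b_*\in(0,\infty)$, independent of $\phi$, such that $\sigma_0=+\infty$ if and only if $b\ge b_*$. Moreover,
\[
\frac{k\,\mu(a_0)}{(h^*-h_0)^2}\le b_*\le\frac{k'\mu(a)}{(h^*-h_0)^2},
\]
where $k'$ is an absolute constant and $k>0$ depends only on $a_0/a$.
\end{Theorem}

To state the general criterion, we define, for a bounded function $q\ge0$ with compact support and for a bounded open set $\Omega$,
\begin{gather*}
\Gamma(q)=\min_{\eta\in H^1(\R^N)}\int_{\R^N}\big(|\nabla\eta|^2+\eta^2+q(1-\eta)^2\big)\,dx,\\
\Cp(\Omega)=\inf\big\{\|\eta\|^2_{H^1(\R^N)}:\ \eta\ge1\text{ a.e. in }\Omega\big\}.
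\end{gather*}
The number $\Gamma(q)$ is the scattering length of the potential $q$ (see \cite{KL}), here relative to $1-\Delta$. It is close to $\int q$ when $q$ is small, and it tends to the capacity of $\Omega$ when $q=\sigma\one_\Omega$ and $\sigma\to\infty$.

\begin{Theorem}\label{T2}
Let $\gamma(u)=bu$ and let $K$ be subcritical. There are $k_1,k_2>0$, depending only on $N,K,a,\alpha$, such that the following hold for every open set $\Omega_0\subset K$.

{\rm(i)} For every admissible $u_0$,
\[
\frac{k_1b}{\Gamma(bu_0)}\le\mu^*(u_0)\le\frac{k_2b}{\Gamma(bu_0)}.
\]

{\rm(ii)} The critical coefficient of the range satisfies
\[
\frac{k_1b}{\Cp(\Omega_0)}\le\mu_*(\Omega_0)\le\frac{k_2b}{\Cp(\Omega_0)}.
\]
Moreover, for any bounded open set $\Omega_0$ with smooth boundary, $\mu_*(\Omega_0)>0$ if and only if $\lambda_1(\Omega_0)>a$.
\end{Theorem}

The interpretation is as follows. Competition removes most of a dense population almost at once, and the number of survivors is comparable to $\Gamma(bu_0)/b$. Each unit of new territory costs $1/\mu$ individuals. The invasion succeeds if the survivors can pay for a range of critical size.

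For small ranges this balance holds with an exact constant. Let $V$ be the bounded solution of
\begin{equation}\label{V}
V_t=\Delta V-g(V)\ \text{ in }\R^N\times(0,\infty),\qquad V(\cdot,0)=u_0.
\end{equation}
Let $\Phi$ be the radial solution of $\Delta\Phi+a\Phi=0$ in $\R^N$ with $\Phi(0)=1$, and put $M_N=\int_{B_{R^*}}\Phi\,dx$.

\begin{Theorem}\label{T3}
Let $N\ge2$, $A\equiv a$ and $\gamma(u)=bu$.

{\rm(i)} As $\operatorname{diam}\Omega_0\to0$, uniformly with respect to admissible $u_0$,
\[
\mu^*(u_0)\int_{\R^N}V(x,1)\,dx\to M_N.
\]

{\rm(ii)} For every nonempty bounded open set $\Omega$, as $\epsilon\to0$,
\[
\mu_*(\epsilon\Omega)\sim\frac{j_0J_1(j_0)}{2}\,\frac ba\,\log\frac1\epsilon\quad\text{if }N=2,
\qquad
\mu_*(\epsilon\Omega)\sim\frac{bM_N}{\mathcal C(\Omega)}\,\epsilon^{2-N}\quad\text{if }N\ge3.
\]
Here $J_0,J_1$ are the Bessel functions, $j_0$ is the first positive zero of $J_0$, and $\mathcal C(\Omega)\in(0,\infty)$ is defined in subsection 5.2 and depends only on $\Omega$.
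\end{Theorem}

Finally, we determine the growth laws for which numbers cannot make up for a small range.

\begin{Theorem}\label{T4}
Let
\[
I_1=\int_1^\infty\frac{ds}{s\sqrt{\gamma(s)}},\qquad I_2=\int_1^\infty\frac{\gamma(s)}{s^{1+2/N}}\,ds.
\]

{\rm(i)} If $I_1=\infty$, then $\mu_*(\Omega_0)=0$ for every $\Omega_0$.

{\rm(ii)} If $I_1<\infty$, then $\mu_*(\Omega_0)>0$ whenever $\overline{\Omega}_0$ is subcritical.

{\rm(iii)} If $I_2<\infty$, then $\mu_*(B_\epsilon)$ stays bounded as $\epsilon\to0$. If $I_2=\infty$ and $s^{-\theta}\gamma(s)$ is nondecreasing for large $s$ for some $\theta>0$, then $\mu_*(B_\epsilon)\to\infty$.
\end{Theorem}

The condition $I_1<\infty$ is that of Keller and Osserman \cite{Kel,Oss}. The same condition settles the question in the setting of Du and Lou, whose threshold is denoted by $\sigma^*$.

\begin{Corollary}\label{cor}
Let $f$ be of monostable, bistable or combustion type as in \cite{DLou}, with $-f(u)/u$ nondecreasing for large $u$. Then $\sigma^*=\infty$ for some $h_0$ and $\mu$ if and only if $\int^\infty(-sf(s))^{-1/2}ds<\infty$. If $f(u)\le-ku^3$ for large $u$ and some $k>0$, then for every $\mu$ we have $\sigma^*=\infty$ for all small $h_0$. The exponent $3$ cannot be lowered.
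\end{Corollary}

\begin{Remark}\rm
(a) Points have positive capacity only for $N=1$. So on the line, a large enough logistic population invades from every interval once $\mu/b$ is large. For $N\ge2$, whatever the parameters, there are ranges from which no population can invade. In the plane, with $A\equiv a$ and $d$ restored, the critical radius is $\exp\{-(1.60\ldots+o(1))\mu a/(bd)\}$ as $\mu\to\infty$.

(b) The area of the range is not the relevant quantity. For a planar strip of fixed length, $\mu_*$ stays bounded as the width tends to $0$. For a disc of the same area it tends to infinity.

(c) By comparison, the conditions for vanishing hold for every climate with growth rate at most $a$. In particular, an infinite threshold also occurs in the model of \cite{DWZ}.

(d) The constants in Theorems \ref{T1} and \ref{T2} are not optimal. We do not obtain a closed formula for $b_*$, or for $\mu_*$ at a fixed range.
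\end{Remark}

Several of our tools come from the theory of \eqref{V}, which has no free boundary. The role of capacity and the method of test functions are due to Baras and Pierre \cite{BP}, and two-sided capacitary estimates to Marcus and V\'eron \cite{MV}. The critical exponent $1+2/N$ behind Theorem \ref{T4}(iii) is that of Brezis and Friedman \cite{BF}. The role of the Keller--Osserman condition for \eqref{V} is studied in \cite{NV}. On the side of the free boundary, we use integration in time and reflection as in \cite{DMW}, and the nondegeneracy argument of Caffarelli \cite{Caf}. The critical mass $M_N$ is familiar from the Helmholtz form of partial balayage \cite{GS}. The link between the two theories is provided by Lemmas \ref{van} and \ref{spr}, which decide the long-time behaviour of \eqref{P} from the mass of $V$ over one unit of time, with constants independent of the size of $u_0$.

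Section 2 contains the basic properties of \eqref{P}, the proof of Proposition \ref{prop}, and these two lemmas. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in sections 3, 4, 5 and 6, and Corollary \ref{cor} at the end of section 6.

\section{Some basic results}

We write $L=1/\mu$ and $f(x,t,u)=A(x_1-ct)u-g(u)$. The open $r$-neighbourhood of a set $K$ is $K_r$, and $P_t$ is the heat semigroup, with kernel $p_t$. Integrals without a domain are taken over $\R^N$.

\subsection{Weak solutions}
We use the following standard facts on the enthalpy formulation; see \cite{BC,BrC}, where the reaction term is to be added as a Lipschitz perturbation, and \cite{DG}. For $0\le E_0\in L^1\cap L^\infty$, the problem
\begin{equation}\label{E}
E_t=\Delta u+f(x,t,u),\qquad u=(E-L)^+,\qquad E(\cdot,0)=E_0
\end{equation}
has a unique distributional solution $E\ge0$ which is bounded on finite time intervals and belongs to $C([0,\infty);L^1)$. It is the $L^1$ limit of the solutions of uniformly parabolic equations, in which $(E-L)^+$ is replaced by smooth increasing functions of $E$. Two solutions satisfy
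\[
\|E(t)-\tilde E(t)\|_1\le e^{Ct}\|E_0-\tilde E_0\|_1,
\]
where $C$ depends on a bound for the solutions. The comparison principle holds: if $E_0\le\tilde E_0$, and $f\le\tilde f$ on the values taken by $u$, then $E\le\tilde E$.

The weak solution of \eqref{P} is the one with $E_0=u_0+L\one_{\Omega_0}$. Classical solutions are weak solutions. We define
\[
w(x,t)=\int_0^tu(x,s)\,ds,\qquad \Omega(t)=\{x:w(x,t)>0\}\quad(t>0).
\]
Integrating \eqref{E} in time, we get
\begin{equation}\label{B}
\Delta w+\int_0^tf(x,s,u)\,ds=E(\cdot,t)-E_0.
\end{equation}
Hence $w(\cdot,t)\in W^{2,p}_{loc}$ for every $p<\infty$, and $w$ is continuous in $(x,t)$. The sets $\Omega(t)$ are open and increase with $t$.

The facts above and Lemma \ref{struct} hold for every locally Lipschitz reaction term which vanishes at $u=0$ and is at most $Cu$. Lemmas \ref{cauchy}--\ref{refl} use only that $A$ is nonincreasing and $-\alpha\le A\le a$, so they also apply to $A\equiv-\alpha$.

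\begin{Lemma}\label{struct}
For $t>0$ we have $\Omega_0\subset\Omega(t)$ and $E=u+L\one_{\Omega(t)}$ a.e., with $u=0$ a.e.\ outside $\Omega(t)$. In the open set $\{w>0\}$, $u$ is a positive classical solution of $u_t=\Delta u+f$.
\end{Lemma}

\begin{proof}
The function $\min\{E(\cdot,s),L\}$ is a stationary solution of \eqref{E}. So $E(\cdot,t)\ge\min\{E(\cdot,s),L\}$ for $t\ge s$. It follows that $E(\cdot,t)\ge L$ a.e.\ in $\Omega_0\cup\Omega(t)$. Thus $u$ solves $u_t=\Delta u+f$ in $\Omega_0\times(0,\infty)$ and in $\{w>0\}$. In the first set $u>0$ by the strong maximum principle, and so $\Omega_0\subset\Omega(t)$.

If $w(x,t)>0$, there is $s<t$ with $w(x,s)>0$ and $u(x,s)>0$. The strong maximum principle in a thin cylinder around $\{x\}\times[s,t]$ gives $u(x,t)>0$. Finally, both terms on the left of \eqref{B} vanish a.e.\ in $\{w(\cdot,t)=0\}$, so $E(\cdot,t)=E_0=0$ a.e.\ in this set.
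\end{proof}

\begin{Lemma}\label{cauchy}
Let $U$ solve $U_t=\Delta U+f(x,t,U)$ in $\R^N$ with $U(\cdot,0)=u_0$. Then
\[
u\le U,\qquad e^{-\alpha t}V\le U\le e^{at}V,\qquad \int(U-u)(x,t)\,dx\le e^{at}L\,|\Omega(t)\setminus\Omega_0|.
\]
In particular $u\le\max\{\|u_0\|_\infty,\gamma^{-1}(a)\}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{struct}, $u_t-\Delta u-f=-L\,\partial_t\one_{\Omega(t)}\le0$, so $u\le U$. Since $\gamma$ is increasing, $e^{-\alpha t}V$ is a subsolution and $e^{at}V$ is a supersolution of the equation for $U$. Integrating the equations for $U$ and $E$, and using $f(x,t,U)-f(x,t,u)\le a(U-u)$, we find
\[
\int(U-u)(x,t)\,dx\le L|\Omega(t)\setminus\Omega_0|+a\int_0^t\!\!\int(U-u).
\]
Gronwall's inequality completes the proof.
\end{proof}

Since $u$ is a subsolution of $u_t=\Delta u+au$, we also have
\begin{equation}\label{mean}
\|u(\cdot,t)\|_\infty\le C(N,a)\int_{t-2}^{t-1}\!\!\int u\qquad\text{for }t\ge2.
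\end{equation}

\subsection{The shape of the range}

\begin{Lemma}\label{nondeg}
Let $0<r\le a^{-1/2}$, $y\in\Omega(t)$ and $B_r(y)\cap\Omega_0=\emptyset$. Then
\[
\int_{B_r(y)}w(x,t)\,dx\ge k_NLr^{N+2},
\]
where $k_N>0$ depends only on $N$.
\end{Lemma}

\begin{proof}
By \eqref{B} and Lemma \ref{struct}, $\Delta w+aw\ge L\one_{\{w>0\}}$ in $B_r(y)$. Let $S=\sup_{B_{r/2}(y)}w(\cdot,t)$. If $aS>L/2$, then $S>Lr^2/2$. Otherwise $w-\frac{L}{4N}|x-y|^2$ is subharmonic in $\Omega(t)\cap B_{r/2}(y)$. It is positive at $y$ and nonpositive where $w=0$, so it is positive somewhere on $\partial B_{r/2}(y)$. In both cases $S\ge Lr^2/(16N)$. Since $\Delta w+aw\ge0$ and $ar^2\le1$, the local maximum principle gives $S\le C(N)r^{-N}\int_{B_r(y)}w$.
\end{proof}

Outside $\Omega(s)$ we have $w(\cdot,t)\le(t-s)\|u\|_\infty$. So Lemma \ref{nondeg} shows that, for a given solution and each $r>0$, there is $\tau>0$ such that
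\begin{equation}\label{cont}
\Omega(s+\tau)\subset\Omega(s)_r\qquad\text{for all }s\ge0.
\end{equation}
In particular each $\Omega(t)$ is bounded.

\begin{Lemma}\label{refl}
Let $\Omega_0\subset B_\rho$, $y\in\Omega(t)$ and $|z|<|y|-2\rho$. If $z_1\le y_1$, or if $A$ is constant, then $z\in\Omega(t)$.
\end{Lemma}

\begin{proof}
Let $H=\{x:|x-y|<|x-z|\}$, and let $x\mapsto x^*$ be the reflection in $\partial H$. Then $B_\rho\cap H=\emptyset$, so $E_0(x)=0\le E_0(x^*)$ in $H$. Also $A(x_1-ct)\le A(x_1^*-ct)$ in $H$. The maximum principle in $H$, applied to the uniformly parabolic approximations, gives $E(x,s)\le E(x^*,s)$ in $H$. Hence $w(z,t)\ge w(y,t)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(i) By \eqref{B} and the boundedness of $u$, we have $|\Delta w|\le C(w+1)$ with $C$ independent of $t$. Harnack's inequality for $w+1$ gives
\begin{equation}\label{har}
\sup_{B_R}w(\cdot,t)+1\le C_R\big(\inf_{B_R}w(\cdot,t)+1\big)\qquad\text{for all }R,t>0.
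\end{equation}

Suppose that $\lambda_1(\Omega(t_0))<a$. Choose a smooth domain $D\Subset\Omega(t_0)$ with $\lambda_1(D)<a$. For large $t$ we have $A(x_1-ct)=a$ in $D$, and a small multiple of the principal eigenfunction of $D$ is a subsolution lying below $u$. So $w\to\infty$ in $D$, and \eqref{har} gives $\Omega_\infty=\R^N$. For each $R>R^*$, $\liminf_{t\to\infty}u$ is then at least the positive steady state of $u_t=\Delta u+au-g(u)$ in $B_R$ with zero boundary values. These steady states tend to $\gamma^{-1}(a)$ as $R\to\infty$. The matching upper bound comes from the ODE $v'=av-g(v)$. Thus spreading occurs.

Suppose now that $\lambda_1(\Omega(t))\ge a$ for all $t$. Then no $\Omega(t)$ contains a ball of radius larger than $R^*$. If $\Omega_0\subset B_\rho$, Lemma \ref{refl} gives $\Omega_\infty\subset\{x_1\le R^*+2\rho\}$. So from the time $T=(R^*+2\rho)/c$ onwards, $u$ solves \eqref{P} with $A\equiv a$. Applying Lemma \ref{refl} with initial time $T$, we see that $\Omega_\infty$ is bounded. By \eqref{har}, $w$ is bounded, so $\int_0^\infty\!\int u<\infty$. Now \eqref{mean} gives $\|u(\cdot,t)\|_\infty\to0$.

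(ii) By (i), spreading occurs if and only if $w(\cdot,t)>0$ on a closed ball of radius larger than $R^*$ for some $t$. If a sequence of uniformly bounded solutions converges in $C([0,t];L^1)$, the functions $w(\cdot,t)$ converge locally uniformly, by \eqref{B}. So spreading persists under such perturbations.

Let $L'<L$, and let $E'$ be the solution with $L'$ in place of $L$. Let $B$ be a ball containing its range up to time $t$. On $[0,t]$, the function $E'+(L-L')\one_B$ solves \eqref{E} with parameter $L$, and has the same density as $E'$. Its initial value is at least $E_0$, and differs from $E_0$ by at most $(L-L')|B|$ in $L^1$. Hence $u$ is nondecreasing in $\mu$, and the set of $\mu$ for which spreading occurs is open. This set is nonempty by Lemma \ref{spr} below, whose proof uses only (i).

(iii) The first assertion follows from (ii). If $\mu>\mu_*(\Omega_0)$, some admissible $u_0$ spreads. Since $\min\{u_0,\sigma\phi\}\to u_0$ in $L^1$, these data spread for large $\sigma$. By comparison, so does $\sigma\phi$. \qed

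\subsection{Conditions for vanishing and spreading}

\begin{Lemma}\label{van}
Let $K$ be subcritical. There are $r,\epsilon_0>0$, depending only on $N,K,a$, such that vanishing occurs whenever $\Omega_0\subset K$ and $\mu Q\le\epsilon_0$, where
\[
Q=\int_0^1\!\!\int_{\R^N\setminus K_r}V\,dx\,dt+\int V(x,1)\,dx.
\]
\end{Lemma}

\begin{proof}
Choose $r\le a^{-1/2}$ with $\lambda_1(K_{4r})>a$. Let $\psi\in H^1_0(K_{4r})$ be the positive solution of $\Delta\psi+a\psi=-1$. Put $T=\sup\{t:\Omega(t)\subset K_{3r}\}$, which is positive by \eqref{cont}.

For $1<t<T$, the function $\tilde w=w(\cdot,t)-w(\cdot,1)$ has compact support in $K_{4r}$. By \eqref{B} and Lemma \ref{struct}, it satisfies $\Delta\tilde w+a\tilde w\ge-u(\cdot,1)$. Multiplying by $\psi$, we get $\int\tilde w\le\int u(\cdot,1)\psi$. Together with $u\le e^{at}V$, this yields
\[
\int_{\R^N\setminus K_r}w(x,t)\,dx\le CQ\le C\epsilon_0L\qquad\text{for all }t<T,
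\]
where $C=C(N,K,a)$. Take $\epsilon_0$ so small that $C\epsilon_0<k_Nr^{N+2}$. Then Lemma \ref{nondeg} shows that $\Omega(t)\subset K_{2r}$ for all $t<T$. By \eqref{cont}, $T=\infty$. So $\Omega_\infty$ is bounded.
\end{proof}

\begin{Lemma}\label{spr}
Let $\Omega_0\subset B_\rho$ and $R=R^*+2\rho$. Spreading occurs if
\[
\mu\int_{|x|>R}V(x,1)\,dx>e^{a+\alpha}|B_R|.
\]
\end{Lemma}

\begin{proof}
Let $\underline\Omega(t)\subset\Omega(t)$ be the range for the problem with $A\equiv-\alpha$. If $\underline\Omega(1)\subset\overline B_R$, Lemma \ref{cauchy} gives $e^{-\alpha}\int_{|x|>R}V(x,1)\,dx\le e^aL|B_R|$, contrary to the assumption. So $\underline\Omega(1)$ contains a point $y$ with $|y|>R$. By Lemma \ref{refl}, it contains a ball of radius larger than $R^*$. Hence $\lambda_1(\Omega(1))<a$.
\end{proof}

We shall use two elementary estimates for $V$. Let $0\le\psi\le u_0$. The solution of \eqref{V} with initial value $\psi$ lies below both $V$ and $P_t\psi$. So Duhamel's formula gives, for every measurable set $G$,
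\begin{equation}\label{duh}
\int_GV(x,\tau)\,dx\ge\int_GP_\tau\psi\,dx-\int_0^\tau\!\!\int g(P_s\psi)\,dx\,ds.
\end{equation}
Note also that $\int_{|x|>R}P_1\psi\ge\nu_R\int\psi$, where $\nu_R:=\int_{|x|>R}p_1\in(0,1)$.

\begin{Lemma}\label{KO}
Let $I_1<\infty$ and $\Omega_0\subset B_\rho$. With constants independent of $u_0$, we have $V(x,t)\le C_r$ if $\dist(x,\Omega_0)\ge r$, and $V(x,t)\le Ce^{-|x|}$ if $|x|\ge\rho+1$ and $t\le1$. Moreover $V(\cdot,1)\le C$.
\end{Lemma}

\begin{proof}
Since $\int_0^sg\ge\frac14s^2\gamma(s/2)$, we have $\int^\infty(\int_0^sg)^{-1/2}ds<\infty$. By \cite{Kel,Oss}, the equation $\Delta\Psi=g(\Psi)$ then has a positive solution in $B_r$ which tends to infinity at the boundary. Comparison with its translates gives the first bound. The second follows by comparison with $C_1e^{t+\rho+1-x\cdot e}$ in the half-spaces $\{x\cdot e>\rho+1\}$, $|e|=1$. The third follows from the ODE $v'=-g(v)$, since $\int^\infty ds/g(s)<\infty$.
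\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $\delta=h^*-h_0$. The scaling which makes $d=a=b=1$ turns $\mu/(b\delta^2)$ into $\mu/\delta^2$. In the next two lemmas we use these units, so $h^*=\pi/2$ and $\alpha=-a_0$. The coefficients $A$ and $\mu$ are constant there, so the even extension of $u$ solves \eqref{P} with $N=1$.

\begin{Lemma}\label{1v}
Let $A\equiv1$. There is an absolute constant $k_3>0$ such that, if $\mu<k_3\delta^2$, then $h(t)<h^*$ for all $t$ and all $\sigma$.
\end{Lemma}

\begin{proof}
Let $r=\delta/4$ and $\ell=h_0+3r=h^*-r$, so that $3\pi/8\le\ell<\pi/2$. Suppose that $h(T)=\ell$. We estimate $u(x,t)$ for $t\le T$, with absolute constants $C$.

Since $6(x-h_0)^{-2}$ solves $V''=V^2$, we have
\[
u(x,t)\le e^tV(x,t)\le Cr^{-2}\qquad\text{for }x\ge h_0+r,\ t\le r^2.
\]
Next, $V\le1/t$, so $u(\cdot,t/2)\le C/t$ for $t\le2$. From time $t/2$ onwards we compare $u$ with the solution of $v_t=v_{xx}+v$ on $(-\infty,\ell)$ which vanishes at $x=\ell$ and has initial value $C/t$. By symmetry, this gives
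\[
u(x,t)\le Ct^{-3/2}(\ell-|x|)\qquad\text{for }|x|\le\ell,\ t\le2.
\]
In particular, if $T>2$ then $u(x,2)\le C\cos(\pi x/2\ell)$. Since $(h^*/\ell)^2-1\ge r$, we obtain
\[
u(x,t)\le Ce^{-r(t-2)}\cos(\pi x/2\ell)\le Ce^{-r(t-2)}(\ell-|x|)\qquad\text{for }t\ge2.
\]
For $x\in[h_0+r,\ell]$ we have $\ell-x\le2r$, and the three estimates give
\[
w(x,T)\le C+Cr\int_{r^2}^2t^{-3/2}dt+Cr\int_0^\infty e^{-rt}dt\le C.
\]
Lemma \ref{nondeg} at $y=h_0+2r$ now gives $Lr^3\le Cr$. So $\mu\ge k_3\delta^2$ for an absolute constant $k_3>0$.
\end{proof}

\begin{Lemma}\label{1s}
Let $A\equiv-\alpha$. There is $k_4=k_4(\alpha)$ such that, if $\mu>k_4\delta^2$, then $h(\delta^2)>h^*$ for all large $\sigma$.
\end{Lemma}

\begin{proof}
Put $\tau=\delta^2$, $\nu=\int_2^\infty p_1$ and $m=\nu/(2\delta)$. For large $\sigma$ there is a function $0\le\psi\le\sigma\phi$ of mass $m$, supported in $(h_0-\delta,h_0)$. We have $\|P_s\psi\|_2^2\le m^2(8\pi s)^{-1/2}$, so \eqref{duh} gives
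\[
\int_{h^*}^\infty V(x,\tau)\,dx\ge\nu m-m^2\delta=\frac{\nu^2}{4\delta}.
\]
If $h(\tau)\le h^*$, Lemma \ref{cauchy} bounds the left side by $2e^{(1+\alpha)\tau}L\delta$. So we may take $k_4=8\nu^{-2}e^{(1+\alpha)\pi^2/4}$.
\end{proof}

We return to \eqref{one} in the original units. By \cite[Lemma 6.2]{HHSD}, spreading occurs if and only if $h(T)>h^*$ for some $T$. Any two functions satisfying \eqref{phi} are bounded by multiples of each other. So the set $\mathcal B=\{b>0:\sigma_0<+\infty\}$ does not depend on $\phi$. By the comparison principle \cite[Theorem 2.4]{HHSD}, $b\in\mathcal B$ implies $(0,b)\subset\mathcal B$. The uniqueness and the a priori estimates in \cite[subsection 2.1]{HHSD} show, by compactness, that $h(T)$ depends continuously on $b$. Hence $\mathcal B$ is open, and $\mathcal B=(0,b_*)$ for some $b_*\in[0,\infty]$.

The solution of \eqref{one} lies between the solutions with the constant coefficients $(a_0,\mu(a_0))$ and $(a,\mu(a))$. Therefore Lemmas \ref{1v} and \ref{1s} give
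\[
\frac{\mu(a_0)}{k_4\delta^2}\le b_*\le\frac{\mu(a)}{k_3\delta^2}.
\]
This proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

The main step is to estimate the population which survives the initial competition.

\begin{Lemma}\label{mass}
Let $g(u)=bu^2$, let $K\supset\Omega_0$ be compact, and let $r,R>0$. Write $\Gamma=\Gamma(bu_0)$. There is $C=C(N,K,r)$ such that, for all $t>0$,
\begin{equation}\label{up}
b\int_{\R^N\setminus K_r}V(x,t)\,dx\le C\Gamma,\qquad b\int V(x,t)\,dx\le\frac{C\Gamma}{(1-e^{-t})^4}.
\end{equation}
Moreover,
\begin{equation}\label{low}
b\int_{|x|>R}V(x,1)\,dx\ge\frac{\nu_R^2}{8}\,\Gamma.
\end{equation}
\end{Lemma}

\begin{proof}
Replacing $V$ by $bV$, we may assume that $b=1$. The minimiser $\eta$ in the definition of $\Gamma$ satisfies $0\le\eta\le1$ and
\[
-\Delta\eta+\eta=\psi_0:=u_0(1-\eta).
\]
Testing this equation with $\eta$, we find that $\Gamma=\int\psi_0$.

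We first prove \eqref{up}. Let $\eta_0$ be the product of $\eta$ and a fixed smooth cut-off function with values in $[0,1]$, equal to $1$ on $K$ and supported in $K_{r/2}$. Then $\|\eta_0\|^2_{H^1}\le C\Gamma$. Put
\[
z=e^{-t}P_t\eta_0,\qquad\zeta=1-z,\qquad H=4|z_t|+4|\Delta z|+12|\nabla z|^2.
\]
By Plancherel's theorem, $\int_0^\infty\!\int(z_t^2+|\Delta z|^2)\le\|\eta_0\|_{H^1}^2$. The Gagliardo--Nirenberg inequality gives $\int|\nabla z|^4\le C\|z\|_\infty^2\int|\Delta z|^2$, and $0\le z\le1$. Hence $\int_0^\infty\!\int H^2\le C\Gamma$. Since $(\partial_t+\Delta)\zeta^4\le\zeta^2H$, we have
\[
\frac d{dt}\int V\zeta^4\le\int\big(V\zeta^2H-V^2\zeta^4\big)\le\frac14\int H^2.
\]
At $t=0$, $\int V\zeta^4=\int u_0(1-\eta)^4\le\Gamma$. So $\int V\zeta^4\le C\Gamma$ for all $t$. Now $\zeta\ge1-e^{-t}$ everywhere, while outside $K_r$,
\[
\zeta\ge1-\sup_{t>0}\ e^{-t}\int_{|y|>r/2}p_t(y)\,dy>0.
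\]
This proves \eqref{up}.

For \eqref{low}, we use $\int_0^1e^{-2s|\xi|^2}ds\le2/(1+|\xi|^2)$ to obtain
\[
\int_0^1\|P_s\psi_0\|_2^2\,ds\le2\int\psi_0\,(1-\Delta)^{-1}\psi_0=2\int\psi_0\eta\le2\Gamma.
\]
We apply \eqref{duh} with $\psi=\kappa\psi_0\le u_0$, where $\kappa=\nu_R/4$. This gives
\[
\int_{|x|>R}V(x,1)\,dx\ge\nu_R\kappa\Gamma-2\kappa^2\Gamma=\nu_R^2\Gamma/8.\qedhere
\]
\end{proof}

The lower bound in part (i) of Theorem \ref{T2} follows from \eqref{up} and Lemma \ref{van}. The upper bound follows from \eqref{low} and Lemma \ref{spr}.

For part (ii), it suffices to show that $\sup_{u_0}\Gamma(bu_0)=\Cp(\Omega_0)$. If $\eta\ge1$ in $\Omega_0$, then testing with $\min\{\eta,1\}$ gives $\Gamma(bu_0)\le\|\eta\|_{H^1}^2$. So $\Gamma(bu_0)\le\Cp(\Omega_0)$. Consequently, as $\sigma\to\infty$, the minimisers for $\Gamma(\sigma\one_{\Omega_0})$ are bounded in $H^1$ and tend to $1$ in $L^2(\Omega_0)$. Weak lower semicontinuity gives the reverse inequality.

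Finally, let $\partial\Omega_0$ be smooth. If $\lambda_1(\Omega_0)>a$, then $\overline\Omega_0$ is subcritical, and $\mu_*(\Omega_0)>0$ by (ii). Suppose that $\lambda_1(\Omega_0)\le a$. We compare $u$ with a solution of $v_t=\Delta v-Cv$ in $\Omega_0$ with zero boundary values. The Hopf lemma gives $w(x,1)\ge k\dist(x,\partial\Omega_0)$ in $\Omega_0$ for some $k>0$. Since $w(\cdot,1)$ is nonnegative and $C^1$ in $\R^N$, it cannot vanish at a point of $\partial\Omega_0$. So $\overline\Omega_0\subset\Omega(1)$, whence $\lambda_1(\Omega(1))<a$. Thus spreading occurs for every $\mu$ and $u_0$. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{The critical mass}
Take a sequence of admissible data with $\Omega_0\subset B_{\epsilon_n}$ and $\epsilon_n\to0$, and write $m_n=\int V(x,1)\,dx$. Fix $\kappa>0$ and put $\mu_n=\kappa/m_n$. Part (i) is a consequence of the following two claims.

(a) If all these solutions spread, then $\kappa\ge M_N$.

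(b) If all these solutions vanish, then $\kappa\le M_N$.

Since $N\ge2$, we have $\Cp(B_{\epsilon_n})\to0$. So $m_n\to0$ by \eqref{up}, and $\mu_n\to\infty$. We multiply $u$ and $V$ by $\mu_n$, and drop the index $n$ where possible. In the new variables,
\[
L=1,\qquad b=b_n\to0,\qquad\int V(x,1)\,dx=\kappa.
\]
By \eqref{low}, $\Gamma(bu_0)/b\le C$. All constants below are independent of $n$, and $o(1)$ refers to $n\to\infty$.

\emph{Step 1. The state after a short time.} Fix a small $\delta>0$. By \eqref{up} with $K=\overline B_\delta$ and $r=\delta$, we have $\int_{|x|\ge2\delta}V(x,t)\,dx\le C_\delta$ for all $t$ and all large $n$. If $\tau\le1$ and $\Omega(\tau)$ contains a point $y$ with $|y|\ge3\delta$, Lemma \ref{nondeg} gives $k_N\delta^{N+2}\le e^aC_\delta\tau$. So we can fix $\tau\in(0,\delta)$ such that $\Omega(\tau)\subset B_{3\delta}$ for all large $n$.

By \eqref{up} and $V(\cdot,t)\le P_{t/2}V(\cdot,t/2)$, the $L^1$ and $L^\infty$ norms of $V(\cdot,t)$ are at most $C_\tau$ for $t\ge\tau$. Hence
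\[
\int V(x,\tau)\,dx=\kappa+b\int_\tau^1\!\!\int V^2=\kappa+o(1).
\]
Lemma \ref{cauchy}, with $\alpha=0$, gives
\[
\int V(x,\tau)\,dx-e^{a\tau}|B_{3\delta}|\le\int u(x,\tau)\,dx\le e^{a\tau}\int V(x,\tau)\,dx.
\]
Since $\Phi=1+O(\delta)$ in $B_{3\delta}$, it follows that $\int E(x,\tau)\Phi\,dx=\kappa+O(\delta)+o(1)$. Testing \eqref{E} with $\Phi$, we obtain, for all $t\ge\tau$,
\begin{equation}\label{law}
\int u(x,t)\Phi\,dx+\int_{\Omega(t)}\Phi\,dx+b\int_\tau^t\!\!\int u^2\Phi=\kappa+O(\delta)+o(1).
\end{equation}
Let $R(t)=\sup_{y\in\Omega(t)}|y|$. This function is continuous by \eqref{cont}, and Lemma \ref{refl} gives
\[
B_{R(t)-2\epsilon_n}\subset\Omega(t)\subset B_{R(t)}.
\]

\emph{Step 2. Proof of {\rm(a)}.} There is $t>\tau$ with $R(t)=R^*$. Up to this time $\Phi>0$ on the range. So the left side of \eqref{law} is at least $\int_{B_{R^*-2\epsilon_n}}\Phi=M_N-o(1)$. We let $n\to\infty$ and then $\delta\to0$.

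\emph{Step 3. Proof of {\rm(b)}.} Now $R(t)\le R^*+2\epsilon_n$ for all $t$. Since $\Phi<0$ just outside $\overline B_{R^*}$, we have $\int_{\Omega_\infty}\Phi\le M_N$ for large $n$. The first term in \eqref{law} tends to $0$ as $t\to\infty$. It remains to prove that
\begin{equation}\label{sq}
\int_\tau^\infty\!\!\int u^2\le C_\tau.
\end{equation}
We have $\|u(\cdot,\tau)\|_\infty\le C_\tau$, and so $bu\le\max\{a,bC_\tau\}$ for $t\ge\tau$. For each $n$, let $t$ be so large that $\|u(\cdot,t)\|_\infty\le1$. By \eqref{B}, the function $\tilde w=w(\cdot,t)-w(\cdot,\tau)$ satisfies $|\Delta\tilde w|\le C_\tau(\tilde w+1)$. It vanishes outside $B_{R^*+1}$, so $\tilde w\le C_\tau$ by Harnack's inequality. Letting $t\to\infty$, we get $\int_\tau^\infty\!\int u\le C_\tau$.

By \eqref{mean}, $u\le C_\tau$ for $t\ge\tau+2$. For $\tau\le t\le\tau+2$ we have $u\le e^{2a}\|u(\cdot,\tau)\|_\infty$. This proves \eqref{sq}. Since $b\to0$, \eqref{law} gives $\kappa\le M_N+O(\delta)$, and (b) follows.

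\subsection{The largest surviving mass}
Let $Z$ be the increasing limit, as $\sigma\to\infty$, of the solutions of $Z_t=\Delta Z-Z^2$ with initial value $\sigma\one_\Omega$. By Lemma \ref{KO}, $Z(\cdot,1)$ is bounded and decays exponentially. So $m(t):=\int Z(x,t)\,dx$ is finite, positive and nonincreasing for $t\ge1$. We define
\[
\mathcal C(\Omega)=\lim_{t\to\infty}m(t).
\]
For $\Omega_0=\epsilon\Omega$, scaling gives $\sup_{u_0}\int V(x,1)\,dx=b^{-1}\epsilon^{N-2}m(\epsilon^{-2})$. Therefore, by part (i),
\begin{equation}\label{asy}
\mu_*(\epsilon\Omega)\sim\frac{bM_N}{\epsilon^{N-2}m(\epsilon^{-2})}.
\end{equation}
By Lemma \ref{mass}, the denominator is comparable to $\Cp(\epsilon\Omega)$. If $N\ge3$, this capacity is comparable to $\epsilon^{N-2}$. Hence $\mathcal C(\Omega)>0$, and \eqref{asy} is the desired formula.

If $N=2$, the same comparison gives $m(t)\to0$. We have $M_2=2\pi j_0J_1(j_0)/a$, so the next lemma completes the proof of Theorem \ref{T3}. It is an instance of the logarithmic decay at the critical exponent studied in \cite{GV,Her}. We include a proof.

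\begin{Lemma}
If $N=2$, then $m(t)\sim8\pi/\log t$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
We have $Z(\cdot,t)\le P_{t/2}Z(\cdot,t/2)\le m(t/2)/(2\pi t)=o(1/t)$. So $-m'=\int Z^2=o(m/t)$, and $(tm)'\ge m/2$ for large $t$. It follows that, for large $t$,
\[
\int|x|^2Z(x,t)\,dx\le C+4\int_1^tm(s)\,ds\le Ctm(t).
\]
Fix $\theta\in(0,1/2)$ and put $s=(1-\theta)t$. The bound $Z=o(1/t)$ shows that $Z(\cdot,t)=(1+o(1))P_sZ(\cdot,\theta t)$ uniformly, and hence $m(\theta t)\sim m(t)$. Now
\[
\|P_sZ(\cdot,\theta t)\|_2^2=\frac1{8\pi s}\iint e^{-|x-y|^2/(8s)}Z(x,\theta t)Z(y,\theta t)\,dx\,dy.
\]
By $1-\xi\le e^{-\xi}\le1$ and the bound on the second moment, the double integral lies between $(1-C\theta)m(\theta t)^2$ and $m(\theta t)^2$, with $C$ independent of $\theta$. Letting $t\to\infty$ and then $\theta\to0$, we get $\int Z^2\sim m^2/(8\pi t)$. Thus $(1/m)'\sim1/(8\pi t)$, and the lemma follows.
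\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection{Proof of (i) and (ii)}
Part (ii) follows from Lemmas \ref{van} and \ref{KO}, since $Q$ is bounded independently of $u_0$. Part (i) follows from Proposition \ref{prop} and the next lemma, with $\Lambda=\alpha+\gamma$ and $R>R^*$.

\begin{Lemma}\label{nonKO}
Suppose that the reaction term in \eqref{E} satisfies $f\ge-\Lambda(S)u$ for $0\le u\le S$ and all $S\ge1$, where $\Lambda$ is positive and nondecreasing on $[1,\infty)$, and
\[
\int_1^\infty\frac{ds}{s\sqrt{\Lambda(s)}}=\infty.
\]
Let $\mu,R>0$ and let $\phi$ be admissible. For all large $\sigma$, the solution with $u_0=\sigma\phi$ satisfies $u\ge1$ on a ball of radius $R$ at some time.
\end{Lemma}

\begin{proof}
Let $u^\lambda$ be the solution with reaction term $-u$, initial value $\one_{B_1}$, and $L=\lambda$. By \eqref{B}, its time integral $w^\lambda$ satisfies
\[
-\lambda\le w^\lambda_t-\Delta w^\lambda+w^\lambda-\one_{B_1}\le0.
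\]
So $w^\lambda\to\int_0^te^{-s}P_s\one_{B_1}ds$ uniformly as $\lambda\to0$. For small $\lambda$, the range at time $1/2$ therefore contains $B_3$, and $u^\lambda$ solves $u_t=\Delta u-u$ in $B_3\times(1/2,\infty)$. By interior estimates, $u^\lambda(\cdot,1)\to e^{-1}P_1\one_{B_1}$ uniformly in $B_2$. Hence there are $\vartheta\in(0,1)$ and $\lambda_0>0$ such that $u^\lambda(\cdot,1)\ge\vartheta$ in $B_2$ for $\lambda\le\lambda_0$.

Suppose that $u(\cdot,t_0)\ge S$ on $B_\rho(x_0)$, where $S\ge\max\{1,L/\lambda_0\}$. Let $\ell\le\rho$ with $\ell^2\Lambda(S)\le1$. For each ball $B_\ell(y)\subset B_\rho(x_0)$, the function
\[
S\,u^{L/S}\Big(\frac{x-y}{\ell},\frac{t-t_0}{\ell^2}\Big)
\]
is at most $S$, and is the solution with parameter $L$ and reaction term $-u/\ell^2$. So it lies below $u$ for $t\ge t_0$. Varying $y$, we obtain
\begin{equation}\label{step}
u(\cdot,t_0+\ell^2)\ge\vartheta S\qquad\text{on }B_{\rho+\ell}(x_0).
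\end{equation}

Fix a ball $B_{\rho_0}(x_0)\Subset\Omega_0$, and put $S_j=\vartheta^{-j}$ and $\ell_j=\min\{\rho_0,\Lambda(S_j)^{-1/2}\}$. The assumption gives $\sum_j\ell_j=\infty$. Choose $J$ with $S_J\ge\max\{1,L/\lambda_0\}$, and then $n$ with $\sum_{j=J+1}^n\ell_j\ge R$. For large $\sigma$ we have $u_0\ge S_n$ on $B_{\rho_0}(x_0)$. Applying \eqref{step} successively with $(S,\ell)=(S_j,\ell_j)$ for $j=n,n-1,\dots,J+1$, we arrive at $u\ge S_J\ge1$ on $B_R(x_0)$.
\end{proof}

\subsection{Proof of (iii)}
Suppose that $I_2<\infty$, which is equivalent to $\int_0^1\gamma(s^{-N/2})\,ds<\infty$. For $\psi\ge0$ of mass $m$, dominated convergence gives
\[
\int_0^1\!\!\int g(P_s\psi)\le m\int_0^1\gamma\big(m(4\pi s)^{-N/2}\big)\,ds=o(m)\qquad\text{as }m\to0.
\]
Let $R=R^*+2$, and fix $m$ so small that the middle expression is at most $\nu_Rm/2$. For every $\epsilon\le1$ there is an admissible $u_0$ on $B_\epsilon$ of mass $m$. By \eqref{duh} and Lemma \ref{spr}, $\mu_*(B_\epsilon)\le2e^{a+\alpha}|B_R|/(\nu_Rm)$.

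Suppose now that $I_2=\infty$ and that $s^{-\theta}\gamma(s)$ is nondecreasing for $s\ge s_0$. Let $r$ and $\epsilon_0$ be given by Lemma \ref{van} for $K=\overline B_{R^*/2}$. Fix $\delta>0$ and put $s_j=\delta2^{jN}$. Choose $J\ge1$ with $s_J\ge s_0$ and $4^{1-J}\le r^2$. Since $I_2=\infty$, we have $\sum_j4^{-j}\gamma(s_j)=\infty$. So there are $n\ge J$ and numbers $\kappa_j$ with
\[
0\le\kappa_j\le4^{-j}\gamma(s_j),\qquad\sum_{j=J}^n\kappa_j=1.
\]
Let $\chi$ be a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$. Define
\[
\zeta(x,t)=\sum_{j=J}^n\kappa_j\,\chi\big(4^j(|x|^2+t)\big),\qquad p=2+\frac2\theta.
\]
The derivatives of $\zeta$ vanish outside the disjoint sets
\[
D_j=\{(x,t):t>0,\ 4^{-j}<|x|^2+t<4^{1-j}\},\qquad|D_j|\le C2^{-j(N+2)}.
\]
In $D_j$ we have $(\partial_t+\Delta)\zeta^p\le C_0\kappa_j4^j\zeta^{p-2}$, where $C_0=C_0(N,\theta)\ge1$.

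Consider $F=V(\partial_t+\Delta)\zeta^p-g(V)\zeta^p$. It is nonpositive outside $\bigcup_jD_j$. At a point of $D_j$ where $F>0$, we have $\gamma(V)<C_0\zeta^{-2}\gamma(s_j)$. Since $\gamma(V)\ge(V/s_j)^\theta\gamma(s_j)$ whenever $V\ge s_j$, this forces $V\le(C_0\zeta^{-2})^{1/\theta}s_j$. By the choice of $p$, it follows that $F\le C\kappa_j4^js_j$ in $D_j$.

If $\Omega_0=B_\epsilon$ with $\epsilon\le2^{-n}$, then $\zeta(\cdot,0)=0$ in $\Omega_0$. So for every admissible $u_0$ and all $t>0$,
\[
\int V\zeta^p(x,t)\,dx=\int_0^t\!\!\int F\le C\sum_{j=J}^n\kappa_j4^js_j2^{-j(N+2)}=C\delta,
\]
where $C=C(N,\theta)$. Since $\zeta=1$ for $|x|\ge r$ and for $t=1$, we get $Q\le2C\delta$. By Lemma \ref{van}, $\mu_*(B_\epsilon)\ge\epsilon_0/(2C\delta)$ for all small $\epsilon$. As $\delta$ is arbitrary, Theorem \ref{T4} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $\Lambda_0$ be a positive, nondecreasing, locally Lipschitz function on $[0,\infty)$ which equals $-f(u)/u$ for large $u$.

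Suppose that the integral converges. Then $\gamma(u)=u\Lambda_0(u)/(1+u)$ satisfies our standing assumptions, and $I_1<\infty$. Also $f(u)\le au-u\gamma(u)$ for some $a>0$. By Theorem \ref{T4}(ii) and comparison, $\sigma^*=\infty$ when $h_0<\pi/(2\sqrt a)$ and $\mu$ is small. If $f(u)\le-ku^3$ for large $u$, we use $\gamma(u)=ku^2$ and Theorem \ref{T4}(iii) in the same way. For $f(u)=u-u^p$ with $1<p<3$ we have $I_2<\infty$. So for large $\mu$ the threshold is finite for every $h_0$, and the exponent $3$ is optimal.

Suppose that the integral diverges. Then Lemma \ref{nonKO} applies with $\Lambda=\Lambda_0+C$. For each of the three types, and each $s<1$ close to $1$, the equation $v''+f(v)=0$ has a positive solution on a finite interval with zero boundary values and maximum $s$. For large $\sigma$, the solution $u$ lies above a translate of $v$ at some time, and hence at all later times. By \cite[Theorems 1.2--1.4]{DLou}, the only alternatives to spreading are convergence to $0$ and convergence to a transition state whose maximum is a fixed number less than $1$. Both are excluded when $s$ is close to $1$. Thus $\sigma^*<\infty$. \qed

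\end{document}
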